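\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{\bf Limit profiles of down-up chains\\ on partitions and strict partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Removing a random box from a Young diagram and then adding one gives a Markov chain which preserves the Plancherel measure. On strict partitions the same procedure preserves the shifted Plancherel measure. We determine the total variation limit profile of both chains. More generally, we give an asymptotic formula for the distance to stationarity which is uniform in the initial diagram at all times $t\ge \varepsilon n\log n$. The proofs rest on the orthogonality of normalized characters and on Giambelli's formula.
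\end{abstract}

\section{Introduction}

\subsection{Partitions}

Our notation for partitions and symmetric functions is that of \cite{Mac}. Thus $|\rho|$ is the size of a partition $\rho$, $\ell(\rho)$ is its length, $m_j(\rho)$ is the multiplicity of $j$, and $z_\rho=\prod_j j^{m_j(\rho)}m_j(\rho)!$. We put $x^{\downarrow k}=x(x-1)\cdots(x-k+1)$.

Two cases are treated together, and a parameter $\kappa$ tells them apart.
\begin{itemize}
\item $\kappa=1$: $\cV_n$ is the set of all partitions of $n$, drawn as Young diagrams, and $J=\{2,3,4,\dots\}$.
\item $\kappa=2$: $\cV_n$ is the set of strict partitions of $n$, drawn as shifted Young diagrams, and $J=\{3,5,7,\dots\}$.
\end{itemize}
In both cases $d^{\lambda/\mu}$ is the number of standard tableaux of shape $\lambda/\mu$, and $d^\lambda=d^{\lambda/\emptyset}$. We write $\mu\nearrow\lambda$ if $\lambda$ is obtained from $\mu$ by adding a box. The set of partitions with all parts in $J$ is denoted by $\cR$.

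\subsection{Down-up chains}

The \emph{Plancherel measure} ($\kappa=1$) and the \emph{shifted Plancherel measure} ($\kappa=2$) on $\cV_n$ are given by
$$
\bP_n(\lambda)=\frac{\kappa^{n-\ell(\lambda)}(d^\lambda)^2}{n!}.
$$

\begin{definition}
For $\mu\in\cV_{n-1}$ and $\lambda\in\cV_n$ with $\mu\nearrow\lambda$, put
$$
p^\downarrow(\lambda,\mu)=\frac{d^\mu}{d^\lambda},\qquad
p^\uparrow(\mu,\lambda)=\frac{\kappa^{1-\ell(\lambda)+\ell(\mu)}\,d^\lambda}{n\,d^\mu}.
$$
The \emph{down-up chain} is the Markov chain on $\cV_n$ with transition matrix $K_n=p^\downarrow p^\uparrow$.
\end{definition}

Since $\bP_n(\lambda)p^\downarrow(\lambda,\mu)=\bP_{n-1}(\mu)p^\uparrow(\mu,\lambda)$, the chain is reversible with respect to $\bP_n$. For $\kappa=1$ it is the random walk on irreducible representations of $S_n$ in which one tensors with the permutation representation $\mathbb{C}^n$ and selects a component with probability proportional to its dimension.

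We study the total variation distance
$$
D_n(\lambda,t)=\|K_n^t(\lambda,\cdot)-\bP_n\|_{\mathrm{TV}},
$$
which is non-increasing in $t$. Put
$$
\Phi(v)=\erf\sqrt{v/8},\qquad \Phi(\infty)=1.
$$
This is the total variation distance between the normal laws $N(\sqrt v,1)$ and $N(0,1)$. Our first theorem gives the limit profile.

\begin{thm}\label{thm:profile}
Let $c\in\mathbb{R}$ and $t=\frac12 n\log (n/\kappa)+cn+o(n)$. Then
$$
\lim_{n\to\infty}\max_{\lambda\in\cV_n}D_n(\lambda,t)=
\begin{cases}
1 & \text{if } c\le 0,\\
\Phi\bigl(-\log(1-e^{-2c})-e^{-2c}\bigr) & \text{if } c>0,\ \kappa=1,\\
\Phi\bigl(\log\coth c-2e^{-2c}\bigr) & \text{if } c>0,\ \kappa=2.
\end{cases}
$$
The same limit holds for $D_n((n),t)$.
\end{thm}

Note that the profile is identically $1$ on one half of the cutoff window.

\subsection{Arbitrary initial diagrams}

Define $X^\lambda_\rho$ by $p_\rho=\sum_\lambda X^\lambda_\rho s_\lambda$ if $\kappa=1$. If $\kappa=2$, take $\rho$ with odd parts and use the Schur $P$-function $P_\lambda$ in place of $s_\lambda$. The \emph{normalized characters} are
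$$
\mfp_\rho(\lambda)=|\lambda|^{\downarrow|\rho|}\,\frac{X^\lambda_{\rho\cup(1^{|\lambda|-|\rho|})}}{d^\lambda},
$$
with $\mfp_\rho(\lambda)=0$ if $|\rho|>|\lambda|$. We abbreviate $\mfp_{(j)}$ to $\mfp_j$, and we write $\Ch_\rho$ for $\mfp_\rho$ when only ordinary partitions are meant. For $r>0$ consider the finite sum
$$
v(\lambda,r)=\kappa\sum_{j\in J}\frac{\mfp_j(\lambda)^2\,r^{2j}}{j}.
$$
The following is our main result.

\begin{thm}\label{thm:main}
Fix $\varepsilon>0$. As $n\to\infty$,
$$
D_n(\lambda,t)=\Phi\Bigl(v\bigl(\lambda,\ e^{-t/n}/\sqrt{\kappa n}\,\bigr)\Bigr)+o(1)
$$
uniformly over all $\lambda\in\cV_n$ and all integers $t\ge\varepsilon n\log n$.
\end{thm}

So the character values on single cycles determine the distance to stationarity. Since $v(\lambda,e^{-c}r)\le e^{-4c}v(\lambda,r)$ for $c\ge0$, we obtain cutoff with a window of order $n$ from every initial diagram which needs time of order $n\log n$ to mix.

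\begin{corollary}
Let $\lambda_n\in\cV_n$. Suppose that the real number $t_n$ satisfies $v(\lambda_n,e^{-t_n/n}/\sqrt{\kappa n})=1$ and $t_n\ge\varepsilon n\log n$. Then for $c\ge0$,
$$
\limsup_{n\to\infty} D_n(\lambda_n,\lceil t_n+cn\rceil)\le\Phi(e^{-4c}),\qquad
\liminf_{n\to\infty} D_n(\lambda_n,\lfloor t_n-cn\rfloor)\ge\Phi(e^{4c}).
$$
\end{corollary}

For example, we will see that the square ($\kappa=1$) and the shifted staircase ($\kappa=2$) both have cutoff at $\frac16n\log n$, with profile $\erf(e^{-3c}/\sqrt{24})$.

\subsection{A deformation}

For $\mu\in\cV_m$ and $n\ge m$, let $\bP_n^\mu$ be the law of the diagram reached from $\mu$ by $n-m$ steps of $p^\uparrow$. For $\kappa=2$ this is the measure $\bP_{\mu,n-m}$ of \cite{Ma}. The next theorem says how well $\mu$ can be detected in the final shape.

\begin{thm}\label{thm:planted}
Fix $\varepsilon>0$. Uniformly over all $\mu$ with $|\mu|\le n^{1-\varepsilon}$,
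$$
\|\bP_n^\mu-\bP_n\|_{\mathrm{TV}}=\Phi\bigl(v(\mu,1/\sqrt{\kappa n}\,)\bigr)+o(1).
$$
\end{thm}

\subsection{Related research and the aim}

Fulman used down-up chains in Stein's method, and found their eigenfunctions \cite{F1}. For $\kappa=1$ and the initial diagram $(n)$, he proved cutoff in total variation at $\frac12n\log n$ \cite{F2}. In separation distance he obtained precise asymptotics, on strict partitions as well \cite{F3}. Tensor product chains in general are studied in \cite{BDLT}.

For the dual problem, that of conjugacy invariant walks on $S_n$, limit profiles are known by work of Teyssier \cite{T1,T2} and of Nestoridi and Olesker-Taylor \cite{NO}. As far as we know, the total variation profile has not been determined for either down-up chain, and neither has the mixing time from a general diagram. Our aim is to settle these questions. Times of order $o(n\log n)$ are not covered by our results.

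Our starting point is the method of Matsumoto \cite{Ma}. He computes shifted Plancherel averages by expanding in the functions $\mfp_\rho$, $\rho\in\cR$. These are orthogonal under $\bP_n$, and their averages do not change when boxes are added. We expand the density of $K_n^t(\lambda,\cdot)$ in the same basis. The central limit theorems of Kerov \cite{IO} and Ivanov \cite{Iv} then suggest that the density is asymptotically log-normal. This mechanism is familiar from small subgraph conditioning \cite{J1}. It also appears in the work of Onatski, Moreira and Hallin \cite{OMH} on spiked covariance matrices, where the variance has a logarithmic singularity like that in Theorem~\ref{thm:profile}.

The difficulty is to bound the tail of the expansion for every $\lambda$. The pointwise character bounds of F\'eray and \'Sniady \cite{FS} and of Teyssier \cite{T3} lose a factor exponential in the length of the permutation. They also do not see that $\mfp_\rho(\lambda)$ is unusually small when the $\mfp_j(\lambda)$ are small. We prove instead a mean square factorization estimate, Proposition~\ref{prop:key}. It uses the comparison of characters with Gaussian matrices from \cite{FS}, together with a reduction to hooks by Giambelli's formula. As in Matsumoto and \'Sniady \cite{MS1}, strict partitions are reduced to ordinary ones by doubling.

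\subsection{Outline of the paper}

Section~\ref{sec:char} collects properties of normalized characters and gives a criterion for log-normality. Section~\ref{sec:key} proves the factorization estimate. Section~\ref{sec:tv} contains the proofs of the three theorems and some examples. Section~\ref{sec:open} lists remaining questions.

\section{Normalized characters}\label{sec:char}

\subsection{Orthogonality}

We write $M[f]$ for the average of $f$ under a measure $M$. For $\rho\in\cR$ with $|\rho|\le n$, define a function on $\cV_n$ by
$$
\phi_\rho=\bigl(\kappa^{|\rho|-\ell(\rho)}z_\rho\,n^{\downarrow|\rho|}\bigr)^{-1/2}\,\mfp_\rho .
$$

\begin{prop}\label{prop:basic}
Let $\rho\in\cR$.
\begin{enumerate}
\item[(i)] The functions $\phi_\sigma$, with $\sigma\in\cR$ and $|\sigma|\le n$, form an orthonormal basis of $L^2(\bP_n)$.
\item[(ii)] $\bP_n^\mu[\mfp_\rho]=\mfp_\rho(\mu)$.
\item[(iii)] $K_n\phi_\rho=(1-|\rho|/n)\phi_\rho$.
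\item[(iv)] On $\cV_n$, the difference $\prod_i\mfp_{\rho_i}-\mfp_\rho$ is a linear combination of the $\mfp_\sigma$ with $\sigma\in\cR$ and $|\sigma|<|\rho|$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\kappa=2$, claims (i), (ii) and (iv) follow from Theorem 4.4, Theorem 4.2 and Proposition 3.2 of \cite{Ma}, respectively. For $\kappa=1$, they follow from the orthogonality of characters, the formula for induced characters, and \cite[\S4]{IO}.

Pieri's rule shows that $\sum_\mu p^\downarrow(\lambda,\mu)\mfp_\rho(\mu)=(1-|\rho|/n)\mfp_\rho(\lambda)$ for $\lambda\in\cV_n$. Together with (ii), this gives (iii).
\end{proof}

\subsection{A criterion for log-normality}

We use the following central limit theorem. Under $\bP_n$, the variables $\phi_{(j)}$, $j\in J$, converge with all joint moments to independent standard Gaussian variables $\xi_j$. For $\kappa=1$ this is Kerov's theorem \cite[Theorem 6.1]{IO}. For $\kappa=2$ it is due to Ivanov \cite{Iv}; see also \cite{MS2}. Let $H_m$ denote the monic Hermite polynomials.

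\begin{lemma}\label{lem:hermite}
Fix $\rho\in\cR$, and put $m_j=m_j(\rho)$ and $\psi_\rho=\prod_jH_{m_j}(\phi_{(j)})/\sqrt{m_j!}$. Then $\|\phi_\rho-\psi_\rho\|_{L^2(\bP_n)}\to0$.
\end{lemma}

\begin{proof}
Convergence of moments gives $\|\psi_\rho\|\to1$. By Proposition~\ref{prop:basic} (i) and (iv), only the leading monomial of $\psi_\rho$ contributes to the scalar product with $\phi_\rho$. Hence
$$
\bP_n[\psi_\rho\phi_\rho]=\Bigl(n^{\downarrow|\rho|}\Big/\prod_i n^{\downarrow\rho_i}\Bigr)^{1/2}\longrightarrow1 . \qedhere
$$
\end{proof}

\begin{prop}\label{prop:lan}
Let $M_n$ be probability measures on $\cV_n$, and let $y_j$ $(j\in J)$ be real numbers with $v=\sum_j y_j^2<\infty$. Assume that
\begin{enumerate}
\item[(A)] $M_n[\phi_\rho]\to\prod_j y_j^{m_j(\rho)}/\sqrt{m_j(\rho)!}$ for every $\rho\in\cR$;
\item[(B)] $\lim_{k\to\infty}\limsup_{n\to\infty}\sum_{|\rho|>k}M_n[\phi_\rho]^2=0$.
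\end{enumerate}
Then $\|M_n-\bP_n\|_{\mathrm{TV}}\to\Phi(v)$.
\end{prop}

\begin{proof}
The density of $M_n$ is $f_n=\sum_\rho M_n[\phi_\rho]\phi_\rho$. By (A) and Lemma~\ref{lem:hermite}, its part with $|\rho|\le k$ converges in law to
$$
\sum_{|\rho|\le k}\ \prod_j\frac{y_j^{m_j(\rho)}H_{m_j(\rho)}(\xi_j)}{m_j(\rho)!}.
$$
As $k\to\infty$, this tends in $L^2$ to $f=\exp(\sum_jy_j\xi_j-v/2)$. By (A) and (B), the sequence $f_n$ is bounded in $L^2$ and converges in law to $f$. Therefore
$$
\tfrac12\bP_n[\,|f_n-1|\,]\to\tfrac12\bE|f-1|=\Phi(v). \qedhere
$$
\end{proof}

\subsection{Generating functions}

We regard the power sums $p_1,p_2,\dots$ as independent variables. For an ordinary partition $\nu$ of $N$, put
\begin{equation}\label{eq:T}
\cT_\nu=\sum_\rho\Ch_\rho(\nu)\frac{p_\rho}{z_\rho}
=\sum_\mu s_\mu^*(\nu)\,s_\mu
=\frac{s_\nu(1+p_1,p_2,p_3,\dots)}{s_\nu(1,0,0,\dots)} .
\end{equation}
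Both sums run over all partitions, and $s_\mu^*(\nu)=N^{\downarrow|\mu|}d^{\nu/\mu}/d^\nu\ge0$ is the shifted Schur function \cite{OO}. The equalities follow from Taylor's formula in $p_1$, because $\partial/\partial p_1$ is adjoint to multiplication by $p_1$. We remove the contribution of single cycles by setting
$$
\cU_\nu=\cT_\nu\,\exp\Bigl(-\sum_{j\ge1}\Ch_j(\nu)\frac{p_j}{j}\Bigr)=\sum_\rho u_\rho\frac{p_\rho}{z_\rho}.
$$

For $\lambda\in\cV_n$, define an ordinary partition $\hat\lambda$ of $\kappa n$ as follows. If $\kappa=1$, then $\hat\lambda=\lambda$. If $\kappa=2$, then $\hat\lambda=(\lambda_1,\lambda_2,\dots\,|\,\lambda_1-1,\lambda_2-1,\dots)$ in Frobenius notation. Put $\cG_\lambda=\sum_{\rho\in\cR}\mfp_\rho(\lambda)p_\rho/z_\rho$.

\begin{lemma}\label{lem:double}
We have $\Ch_j(\hat\lambda)=\kappa\,\mfp_j(\lambda)$ for $j\in J$. After setting $p_j=0$ for $j\notin J$,
$$
\cG_\lambda^{\,\kappa}=\cT_{\hat\lambda}=\exp\Bigl(\kappa\sum_{j\in J}\mfp_j(\lambda)\frac{p_j}{j}\Bigr)\,\cU_{\hat\lambda}.
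$$
\end{lemma}

\begin{proof}
Only $\kappa=2$ needs an argument. Put $F=\sum_\rho X^\lambda_\rho p_\rho/z_\rho$, which is $Q_\lambda$ with every $p_j$ replaced by $p_j/2$. At $p_1=1$ it equals $\frac{d^\lambda}{n!}\cG_\lambda$. By \cite[III.8, Example 10]{Mac}, the function $s_{\hat\lambda}$ becomes a constant multiple of $F^2$ when the even power sums vanish. Set $p_1=1$ and compare constant terms to get $\cG_\lambda^2=\cT_{\hat\lambda}$. The linear terms then give $\Ch_j(\hat\lambda)=2\mfp_j(\lambda)$.
\end{proof}

\section{A factorization estimate}\label{sec:key}

\subsection{Statement}

In this section $\nu$ is an ordinary partition of $N\ge1$. Put
$$
w(\nu)=\max(\nu_1,\nu_1'),\qquad S_m(\nu)=\sum_i\nu_i^m+\sum_i(\nu_i')^m .
$$

\begin{prop}\label{prop:key}
For every $\theta\in(0,1)$ there are constants $\delta,\eta,C>0$ with the following property. Suppose that $R>0$ satisfies $w(\nu)\le\theta R$ and $N\le\delta R^2$. Then:
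\begin{enumerate}
\item[(i)] $|\Ch_j(\nu)|\le C_m\,(S_m(\nu)+R^m)\,R^{j-m}$ for $j\ge m\ge1$, where $C_m$ depends only on $m$ and $\theta$.
\item[(ii)] $|u_\rho|\le\bigl(C|\rho|^{3/2}\sqrt N/R\bigr)^{\ell(\rho)}R^{|\rho|}$ if $|\rho|\le\min(N,\eta R)$.
\item[(iii)] $\sum_\rho u_\rho^2\,R^{-2|\rho|}/z_\rho\le C$.
\end{enumerate}
\end{prop}

It is important that $\theta$ may be arbitrarily close to $1$. The rest of the section is the proof.

Put $\vartheta=\theta^{1/6}$ and $R_i=\vartheta^iR$, so that $w(\nu)\le R_6<R_5<\dots<R_0=R$. The letter $C$ denotes constants depending only on $\theta$. We will choose $\eta$ small, and then $\delta$ small in terms of $\eta$. Put $k_0=\min(N,\eta R)$.

If $k>\eta R$, then $N/R\le\delta k/\eta$. If $k>N$, then $N/R\le\sqrt\delta\,k$, because $R\ge\delta^{-1/2}$. Thus, for any given $C$, we may take $\delta$ so small that
\begin{equation}\label{eq:small}
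e^{CN/R}\le\vartheta^{-k/2}\qquad\text{for all } k>k_0 .
\end{equation}

\subsection{Hooks}

\begin{lemma}\label{lem:hook}
For every hook $(a|b)$, we have $s^*_{(a|b)}(\nu)\le e^{CN/R}R_5^{\,a+b+1}$.
\end{lemma}

\begin{proof}
Let $\mu\subset\nu$. By \cite[Theorem 12.1]{OO},
$$
\sum_{a=0}^{\mu_1}\frac{s^*_{(a)}(\mu)}{x^{\downarrow a}}=\prod_i\frac{x+i}{x+i-\mu_i}.
$$
At $x=R_5$, every term on the left is nonnegative, and the right side is at most $\exp(N/(R_5-R_6))$. Hence $s^*_{(a)}(\mu)\le e^{CN/R}R_5^a$. By transposition, $s^*_{(1^b)}(\mu)\le e^{CN/R}R_5^b$.

We may assume that $k=a+b+1\le N$. Since $h_{a+1}e_b-s_{(a|b)}$ is Schur positive,
$$
d^{\nu/(a|b)}\le\langle p_1^{N-k}e_bh_{a+1},s_\nu\rangle=\sum_\mu d^{\mu/(1^b)} .
$$
Here $\mu$ runs over the partitions for which $\nu/\mu$ is a horizontal strip of size $a+1$. The sum of $d^\mu$ over these $\mu$ is $d^{\nu/(a+1)}$. It follows that
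$$
s^*_{(a|b)}(\nu)\le s^*_{(a+1)}(\nu)\,\max_{\mu\subset\nu}s^*_{(1^b)}(\mu),
$$
which proves the lemma.
\end{proof}

\subsection{Small degrees}

Let $G$ be the random matrix whose entries are independent standard complex Gaussian variables at the boxes of $\nu$, and zero elsewhere. Put $Y_j=\tr(GG^*)^j$.

Let $\pi\in S_k$ have cycle type $\rho$, where $k\le N$. F\'eray and \'Sniady \cite[Theorem 2 and \S3.1]{FS} prove that
\begin{equation}\label{eq:FS}
\Ch_\rho(\nu)=\sum_{\sigma_1\sigma_2=\pi}\operatorname{sgn}(\sigma_1)N^\nu(\sigma_1,\sigma_2),\qquad
\bE\prod_iY_{\rho_i}=\sum_{\sigma_1\sigma_2=\pi}N^\nu(\sigma_1,\sigma_2).
\end{equation}
Here $N^\nu(\sigma_1,\sigma_2)$ counts the ways to assign columns to the cycles of $\sigma_1$ and rows to the cycles of $\sigma_2$, so that any two intersecting cycles determine a box of $\nu$.

\begin{lemma}\label{lem:centered}
If $|\rho|\le N$, then $|u_\rho|\le\bE\prod_i(Y_{\rho_i}-\bE Y_{\rho_i})$.
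\end{lemma}

\begin{proof}
By the definition of $\cU_\nu$,
$$
u_\rho=\sum_{I\subset\{1,\dots,\ell(\rho)\}}(-1)^{|I|}\,\Ch_{(\rho_i)_{i\notin I}}(\nu)\prod_{i\in I}\Ch_{\rho_i}(\nu).
$$
The summands in \eqref{eq:FS} are multiplicative over the orbits of $\langle\sigma_1,\sigma_2\rangle$. By inclusion--exclusion, $u_\rho$ is therefore the first sum in \eqref{eq:FS}, restricted to factorizations in which no cycle of $\pi$ is an entire orbit. The same restriction of the second sum gives the centered moment.
\end{proof}

Let $\|G\|_{\mathrm{op}}$ and $\|G\|_{\mathrm{HS}}$ be the operator and Hilbert--Schmidt norms. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. We need three standard facts.
\begin{enumerate}
\item[(G1)] An $a\times b$ matrix of independent standard complex Gaussian variables has operator norm larger than $\sqrt a+\sqrt b+x$ with probability at most $e^{-x^2}$ \cite[\S6.2]{AS}.
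\item[(G2)] A polynomial $f$ in independent standard Gaussian variables satisfies $\|f-\bE f\|_p\le C\sqrt p\,\bigl\||\nabla f|\bigr\|_p$ for $p\ge1$ \cite[Theorem 2.2]{Pi}.
\item[(G3)] $\|Y_m\|_2\le C_mS_m(\nu)$. Indeed, the noncommutative Khintchine inequality \cite{LP} bounds $\bE Y_m$ by a constant times $\tr(\bE GG^*)^m+\tr(\bE G^*G)^m=S_m(\nu)$. The $L^1$ and $L^2$ norms are equivalent on Gaussian polynomials of bounded degree \cite[Chapter 5]{J2}.
\end{enumerate}

\begin{lemma}\label{lem:norm}
If $\eta$ and $\delta$ are small and $1\le k\le k_0$, then
$$
\bigl\|\,\|G\|_{\mathrm{op}}^2\bigr\|_{2k}\le R_5,\qquad \bigl\|\,\|G\|_{\mathrm{HS}}\bigr\|_{2k}\le C\sqrt N .
$$
\end{lemma}

\begin{proof}
Let $\Delta\le\sqrt N$ be the side of the Durfee square, and let $w=w(\nu)$. Enlarge $\nu$ to the union of a $\Delta\times w$ rectangle and a $w\times\Delta$ rectangle. By Jensen's inequality, this does not decrease the moments of the operator norm.

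Outside the Durfee square, the enlarged matrix consists of two blocks with disjoint rows and disjoint columns. So (G1) gives
$$
\bigl\|\,\|G\|_{\mathrm{op}}\bigr\|_{4k}\le\sqrt w+3\sqrt\Delta+C\sqrt k\le\sqrt{R_6}+(3\delta^{1/4}+C\sqrt\eta)\sqrt R .
$$
This is at most $\sqrt{R_5}$ for small $\eta$ and $\delta$. The second bound holds because $\|G\|_{\mathrm{HS}}^2$ is a sum of $N$ independent standard exponential variables and $k\le N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} (i) and (ii)]
(i): For $m\le j\le k_0$, use \eqref{eq:FS}, the Cauchy--Schwarz inequality, (G3) and Lemma~\ref{lem:norm}:
$$
|\Ch_j(\nu)|\le\bE\bigl[Y_m\|G\|_{\mathrm{op}}^{2(j-m)}\bigr]\le C_mS_m(\nu)R_5^{\,j-m}.
$$
For $j>k_0$, use $\Ch_j=\sum_{a+b=j-1}(-1)^bs^*_{(a|b)}$. Lemma~\ref{lem:hook} and \eqref{eq:small} give $|\Ch_j(\nu)|\le j\vartheta^{-j/2}R_5^j\le CR_4^j$. In both cases
\begin{equation}\label{eq:single}
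|\Ch_j(\nu)|\le C_m(S_m(\nu)+R^m)R_4^{\,j-m}.
\end{equation}

(ii): Let $k=|\rho|\le k_0$. We have $|\nabla Y_j|\le Cj\|G\|_{\mathrm{op}}^{2(j-1)}\|G\|_{\mathrm{HS}}$. For $j\le k$, (G2) and Lemma~\ref{lem:norm} give
$$
\|Y_j-\bE Y_j\|_{k/j}\le Cj\sqrt k\,R_5^{\,j-1}\sqrt N .
$$
Now apply Lemma~\ref{lem:centered} and H\"older's inequality with exponents $k/\rho_i$. We obtain
\begin{equation}\label{eq:urho}
|u_\rho|\le R_5^{\,k}\prod_i\Bigl(C\rho_i\sqrt k\,\frac{\sqrt N}{R}\Bigr),
\end{equation}
which implies (ii).
\end{proof}

\subsection{Giambelli's formula}

The bound \eqref{eq:urho} is available only in degrees up to $k_0$. To control all degrees, we use the determinantal structure of $\cU_\nu$.

\begin{proof}[Proof of Proposition~\ref{prop:key} (iii)]
Expand $\cU_\nu=\sum_\mu c_\mu s_\mu$; note that $c_\emptyset=1$. Schur functions are tau functions of the KP hierarchy. The class of tau functions is preserved by translating the $p_j$, and by multiplying by the exponential of a linear form in the $p_j$. Moreover, the Schur coefficients of a tau function with constant term $1$ satisfy Giambelli's formula. (See \cite{HB} for these facts.) By \eqref{eq:T}, we therefore have
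$$
c_\mu=\det\bigl[c_{(a_i|b_j)}\bigr]\qquad\text{for }\mu=(a_1,a_2,\dots|b_1,b_2,\dots).
$$
Let $A$ be the matrix with entries $A_{ab}=c_{(a|b)}R^{-(a+b+1)}$. Applying the Cauchy--Binet formula to finite sections of $A$, we get
\begin{equation}\label{eq:CB}
\sum_\rho\frac{u_\rho^2}{z_\rho}R^{-2|\rho|}=\sum_\mu c_\mu^2R^{-2|\mu|}\le\exp\Bigl(\sum_{a,b}A_{ab}^2\Bigr).
\end{equation}

It remains to bound the hook coefficients. Specialize $p_j=x^j-y^j$. Then $s_{(a|b)}$ becomes $(x-y)x^a(-y)^b$, and all other $s_\mu$ with $\mu\ne\emptyset$ vanish. So the part of $\cU_\nu$ of degree $k\ge1$ becomes
$$
U_k(x,y)=(x-y)\sum_{a+b=k-1}c_{(a|b)}x^a(-y)^b .
$$
Let $B_k$ be the maximum of $|U_k|$ on $|x|=|y|=1$. Up to sign, $c_{(a|b)}$ is a partial sum of the coefficients of $U_k$. Hence $|c_{(a|b)}|\le kB_k$ for $a+b=k-1$.

Suppose first that $k\le k_0$. On the unit torus we have $|p_j|\le2$. By \eqref{eq:urho},
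$$
B_k\le R_5^{\,k}\sum_{|\rho|=k}\frac1{z_\rho}\prod_i\bigl(C\rho_i\sqrt k\bigr)
\le R_5^{\,k}\,\vartheta^{-k}\exp\Bigl(C\sqrt k\sum_{j\ge1}\vartheta^j\Bigr)\le CR_3^{\,k}.
$$

Suppose next that $k>k_0$, and let $|x|=|y|=1/R_3$. Lemma~\ref{lem:hook} gives $|\cT_\nu|\le Ce^{CN/R}$. The case $m=1$ of \eqref{eq:single} gives $\sum_j|\Ch_j(\nu)|R_3^{-j}\le C(N/R+1)$. Thus $|\cU_\nu|\le Ce^{CN/R}$ on this torus. Cauchy's estimate and \eqref{eq:small} yield
$$
B_k\le Ce^{CN/R}R_3^{\,k}\le CR_2^{\,k}.
$$

In both cases $|A_{ab}|\le Ck\vartheta^{2k}$, where $k=a+b+1$. So the right side of \eqref{eq:CB} is bounded.
\end{proof}

By the Cauchy--Schwarz inequality, (iii) gives the pointwise bound
\begin{equation}\label{eq:pointwise}
|\cU_\nu|^2\le C\sum_\rho\frac{|p_\rho|^2R^{2|\rho|}}{z_\rho}=C\exp\Bigl(\sum_j\frac{|p_j|^2R^{2j}}{j}\Bigr)
\end{equation}
for all complex values of the $p_j$. In this form it can be transferred to strict partitions by taking a square root.

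\section{Total variation distances}\label{sec:tv}

\subsection{Long rows and columns}

In this subsection and the next, we consider a sequence of pairs $(\lambda,r)$ such that, for some $\varepsilon>0$,
\begin{equation}\label{eq:regime}
|\lambda|\to\infty,\qquad |\lambda|\,r^2=O(|\lambda|^{-\varepsilon}).
\end{equation}
We omit the index of the sequence. Put $\nu=\hat\lambda$ and $N=|\nu|$.

\begin{lemma}\label{lem:rows}
Assume that \eqref{eq:regime} holds and that $v(\lambda,r)$ is bounded. Then there are $\theta\in(0,1)$ and $C$ such that, for all but finitely many terms of the sequence,
$$
r\,w(\nu)\le\theta^2\qquad\text{and}\qquad |\mfp_j(\lambda)|\,r^j\le C\theta^j\quad(j\in J).
$$
\end{lemma}

\begin{proof}
Let $\Delta\le\sqrt N$ be the side of the Durfee square of $\nu$. For $i\le\Delta$ put $a_i=\nu_i-i+\frac12$ and $b_i=\nu_i'-i+\frac12$. Define
$$
q_j=\sum_ia_i^j+(-1)^{j-1}\sum_ib_i^j,\qquad \bar q_j=\sum_ia_i^j+\sum_ib_i^j .
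$$
Then $\bar q_1=N$, and $q_j=\bar q_j$ for odd $j$. By \cite[\S3]{IO}, the difference $\Ch_j(\nu)-q_j$ is a linear combination, with coefficients independent of $\nu$, of products $q_\sigma=\prod_iq_{\sigma_i}$ with $\sigma\ne\emptyset,(j)$ and $|\sigma|+\ell(\sigma)\le j+1$.

Fix an odd $j\ge3$ with $j>2/\varepsilon$, and define $L$ by $\bar q_j=NL^{j-1}$. Jensen's inequality gives $\bar q_i\le NL^{i-1}$ for $i\le j$. In particular $L\ge\bar q_2/N\ge\sqrt N/2$. For each $\sigma$ above,
$$
|q_\sigma|\le\bar q_j\,(N/L^2)^{\ell(\sigma)-1}L^{-(j+1-|\sigma|-\ell(\sigma))},
$$
and the two exponents on the right do not both vanish. If $L\ge N^{1/2+\varepsilon/4}$, it follows that $q_\sigma=o(\bar q_j)$. Otherwise $q_\sigma=O(\bar q_j)$, and \eqref{eq:regime} gives $r^j\bar q_j=O(N^{1/2-j\varepsilon/4})=o(1)$. In either case
\begin{equation}\label{eq:odd}
r^j\Ch_j(\nu)=(1+o(1))\,r^j\bar q_j+o(1).
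\end{equation}

Let $u=\limsup r\,w(\nu)$. We have $\bar q_j\ge(w(\nu)-\frac12)^j$, and $v(\lambda,r)$ is bounded. So \eqref{eq:odd} and Lemma~\ref{lem:double} show that $\sum u^{2j}/j$, taken over large odd $j$, converges. Hence $u<1$. Choose $\theta$ with $u<\theta^2<1$, and put $R=\theta/r$. Then Proposition~\ref{prop:key} applies to all but finitely many terms.

Fix an odd $m\ge3$ with $m>2/\varepsilon$. We have $\nu_i\le a_i+\Delta$ for $i\le\Delta$, and $\nu_i\le\Delta$ for $i>\Delta$; the same holds for columns. Therefore
$$
S_m(\nu)=O(\bar q_m+N^{(m+1)/2})=O(r^{-m})
$$
by \eqref{eq:odd} and \eqref{eq:regime}. Proposition~\ref{prop:key} (i) now gives $|\Ch_j(\nu)|\le CR^j$ for all $j\ge m$. For $j\in J$ with $j<m$, the required bound follows from the boundedness of $v(\lambda,r)$.
\end{proof}

By dominated convergence, we also obtain the following consequence under the same assumptions:
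\begin{equation}\label{eq:round}
v(\lambda,r')-v(\lambda,r)\to0\qquad\text{if } r'\le r\text{ and } r'/r\to1 .
\end{equation}

\subsection{Convergence to the Gaussian distance}

For $\rho\in\cR$ put
$$
a_\rho(\lambda,r)=\bigl(\kappa^{\ell(\rho)}/z_\rho\bigr)^{1/2}\,\mfp_\rho(\lambda)\,r^{|\rho|}.
$$
Note that $v(\lambda,r)=\sum_{j\in J}a_{(j)}(\lambda,r)^2$.

\begin{prop}\label{prop:conv}
Assume that \eqref{eq:regime} holds and that $v(\lambda,r)\to v<\infty$. Let $M$ be an accompanying sequence of probability measures on $\cV_n$, with $n\ge|\lambda|$, such that
$$
M[\phi_\rho]=\gamma_{|\rho|}\,a_\rho(\lambda,r)\qquad(\rho\in\cR,\ |\rho|\le n).
$$
Suppose that $\gamma_k\to1$ for each $k$, and that $0\le\gamma_k\le(1+o(1))^k$ uniformly for $k\le|\lambda|$. Then $\|M-\bP_n\|_{\mathrm{TV}}\to\Phi(v)$.
\end{prop}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:rows} and put $R=\theta/r$. Then $w(\nu)\le\theta R$ and $N/R^2\to0$. Since $|a_{(j)}(\lambda,r)|\le C\theta^j$, we may pass to a subsequence along which $a_{(j)}(\lambda,r)\to y_j$ for every $j\in J$. Then $v=\sum_jy_j^2$. We check the two conditions of Proposition~\ref{prop:lan}.

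(A): By Proposition~\ref{prop:key} (ii), $u_\rho r^{|\rho|}\to0$ for each $\rho\ne\emptyset$. After the substitution $p_j\mapsto r^jp_j$, the series $\cU_\nu$ therefore tends to $1$ coefficientwise, and so does $\cU_\nu^{1/\kappa}$. Lemma~\ref{lem:double} gives
$$
r^{|\rho|}\mfp_\rho(\lambda)-\prod_ir^{\rho_i}\mfp_{\rho_i}(\lambda)\longrightarrow0 ,
$$
which implies (A).

(B): Put $r_1=r/\sqrt\theta$ and $x_j=a_{(j)}(\lambda,r_1)$. Then $(r_1R)^2=\theta$, and $\sum_jx_j^2$ is bounded. Let $\zeta_j$ be independent standard complex Gaussian variables. Substitute $p_j=\sqrt{\kappa j}\,r_1^j\zeta_j$ for $j\in J$ with $j\le|\lambda|$, and $p_j=0$ otherwise. Distinct monomials $p_\rho$ are then orthogonal, so
$$
\sum_{\rho\in\cR}a_\rho(\lambda,r_1)^2=\bE|\cG_\lambda|^2 .
$$
By Lemma~\ref{lem:double} and \eqref{eq:pointwise},
$$
|\cG_\lambda|^2=\exp\Bigl(2\sum_jx_j\operatorname{Re}\zeta_j\Bigr)|\cU_\nu|^{2/\kappa}
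\le C\exp\Bigl(\sum_j\bigl(2x_j\operatorname{Re}\zeta_j+\theta^j|\zeta_j|^2\bigr)\Bigr).
$$
Taking expectations, we get
$$
\sum_{\rho\in\cR}a_\rho(\lambda,r_1)^2\le C\prod_{j\in J}\frac1{1-\theta^j}\exp\Bigl(\frac{x_j^2}{1-\theta^j}\Bigr),
$$
which is bounded. Since $a_\rho(\lambda,r)^2=\theta^{|\rho|}a_\rho(\lambda,r_1)^2$, condition (B) follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r(t)=e^{-t/n}/\sqrt{\kappa n}$ for real $t$. Proposition~\ref{prop:key} (i), with $m=1$ and $R=2\kappa n$, shows that $v(\lambda,r(t))\to0$ uniformly for $t\ge n\log n$. Both $D_n(\lambda,t)$ and $v(\lambda,r(t))$ are non-increasing in $t$. So it suffices to treat $\varepsilon n\log n\le t\le\lceil n\log n\rceil$. Then \eqref{eq:regime} holds, because $\kappa n\,r(t)^2\le n^{-2\varepsilon}$. By compactness, it is enough to consider a sequence along which $v(\lambda,r(t))\to v\in[0,\infty]$.

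Suppose that $v<\infty$. By Proposition~\ref{prop:basic} (iii), the measure $M=K_n^t(\lambda,\cdot)$ satisfies $M[\phi_\rho]=\gamma_{|\rho|}a_\rho(\lambda,r(t))$ with
$$
\gamma_k=\Bigl(1-\frac kn\Bigr)^te^{kt/n}\Bigl(\frac{n^k}{n^{\downarrow k}}\Bigr)^{1/2}.
$$
For fixed $k$ we have $\gamma_k\to1$. Also $\gamma_n=0$. For $x=k/n<1$, the inequalities $n^{\downarrow k}\ge n^k(1-x)^k$ and $\log(1-x)\le-x-x^2/2$ give
$$
\gamma_k^2\le(1-x)^{2t-k}e^{2tx}\le\exp\bigl(-x^2(t-\tfrac32n)\bigr)\le1
$$
for large $n$. Proposition~\ref{prop:conv} now shows that $D_n(\lambda,t)\to\Phi(v)$.

Suppose that $v=\infty$, and fix $V>0$. For large $n$ there is a real $t'\in[t,n\log n]$ with $v(\lambda,r(t'))=V$. By \eqref{eq:round}, $v(\lambda,r(\lceil t'\rceil))\to V$. The first case gives
$$
D_n(\lambda,t)\ge D_n(\lambda,\lceil t'\rceil)\to\Phi(V).
$$
Since $V$ is arbitrary, $D_n(\lambda,t)\to1$.
\end{proof}

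\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Here $r(t)=e^{-c+o(1)}/n$. Put $v(c)=\kappa\sum_{j\in J}e^{-2jc}/j$. This is infinite for $c\le0$. For $c>0$ it is the argument of $\Phi$ in the theorem.

Since $\mfp_j((n))=n^{\downarrow j}$, Fatou's lemma gives $\liminf v((n),r(t))\ge v(c)$.

Conversely, let $c>0$. For fixed $j$ we have $|\mfp_j(\lambda)|\le n^j+O(n^{j-1})$ uniformly in $\lambda\in\cV_n$. This is clear for $\kappa=1$, and it follows from \cite[Proposition 3.2 (i)]{Ma} for $\kappa=2$. Since $w(\hat\lambda)\le n+1$, Proposition~\ref{prop:key} (i) with $m=1$ and $R=e^{c/2}n$ gives $|\mfp_j(\lambda)|\le C(e^{c/2}n)^j$ for all $j$. By dominated convergence, $\limsup\max_\lambda v(\lambda,r(t))\le v(c)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planted}]
Put $m=|\mu|$ and $r=1/\sqrt{\kappa n}$. By Proposition~\ref{prop:basic} (ii),
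$$
\bP_n^\mu[\phi_\rho]=\gamma_{|\rho|}\,a_\rho(\mu,r),\qquad \gamma_k=(n^k/n^{\downarrow k})^{1/2}.
$$
For $k\le m$ we have $1\le\gamma_k\le(1-m/n)^{-k/2}$.

If $m$ stays bounded, then both the distance and $v(\mu,r)$ tend to $0$. If $m\to\infty$, then \eqref{eq:regime} holds for $(\mu,r)$, and Proposition~\ref{prop:conv} settles the case where $v(\mu,r)$ has a finite limit.

Finally, suppose that $v(\mu,r)\to\infty$, and fix $V>0$. Choose a real $n'\ge n$ with $v(\mu,1/\sqrt{\kappa n'})=V$. Further steps of $p^\uparrow$ take $\bP_n^\mu$ to $\bP_{\lceil n'\rceil}^\mu$ and $\bP_n$ to $\bP_{\lceil n'\rceil}$, and they do not increase the distance. By \eqref{eq:round} and the finite case, the distance is at least $\Phi(V)-o(1)$. Since $V$ is arbitrary, it tends to $1$.
\end{proof}

\subsection{Examples}

\begin{example}[Balanced diagrams]\label{ex:bal}
Suppose that $w(\hat\lambda)=O(\sqrt n)$. Proposition~\ref{prop:key} (i) gives $|\mfp_j(\lambda)|\le C^jn^{(j+1)/2}$. At time $t=\frac1{2k}n\log n+cn+o(n)$, the cycles of length $j>k$ therefore contribute $o(1)$ to $v(\lambda,r(t))$.

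Let $\kappa=2$, and suppose that $n^{-2}\sum_i\lambda_i^3\to a\ne3$. By \cite[Example 3.3]{Ma}, $\mfp_3(\lambda)=\sum_i\lambda_i^3-3n^2+2n$. Hence, at $t=\frac16n\log n+cn+o(n)$,
$$
D_n(\lambda,t)\longrightarrow\erf\Bigl(\frac{|a-3|\,e^{-3c}}{\sqrt{96}}\Bigr).
$$
For the shifted staircase $(m,m-1,\dots,1)$ we have $a=1$.

Let $\kappa=1$, and suppose that $n^{-3/2}\Ch_2(\lambda)\to a\ne0$. Then, at $t=\frac14n\log n+cn+o(n)$,
$$
D_n(\lambda,t)\longrightarrow\erf\bigl(|a|\,e^{-2c}/4\bigr).
$$
For a square we have instead $\Ch_2=0$ and $\Ch_3=-n(n-1)$. So the cutoff occurs earlier, at $\frac16n\log n$, with profile $\erf(e^{-3c}/\sqrt{24})$.
\end{example}

\begin{example}[One planted row]
Let $\mu=(m)$ with $m/\sqrt{\kappa n}\to\theta$. Since $\mfp_j(\mu)=m^{\downarrow j}$, Theorem~\ref{thm:planted} gives
$$
\|\bP_n^{(m)}-\bP_n\|_{\mathrm{TV}}\longrightarrow\Phi\Bigl(\kappa\sum_{j\in J}\frac{\theta^{2j}}j\Bigr).
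$$
Thus the planted row can be detected with vanishing error exactly when $\theta\ge1$. This explains the flat part of the profile in Theorem~\ref{thm:profile}: after $t$ steps, about $ne^{-t/n}=e^{-c}\sqrt{\kappa n}$ of the original boxes have not been removed.
\end{example}

\section{Open problems}\label{sec:open}

\subsection{Shorter times}

Proposition~\ref{prop:key} only requires $N/R^2$ to be small. However, Lemma~\ref{lem:rows} uses $t\ge\varepsilon n\log n$ to show that cycles of bounded length account for $v(\lambda,r)$. Does Theorem~\ref{thm:main} remain true whenever $t/n\to\infty$?

\subsection{Other chains}

For $\kappa=1$, one may replace $\mathbb{C}^n$ by an arbitrary irreducible representation of $S_n$. The eigenfunctions are still the $\mfp_\rho$, but the eigenvalues are general character ratios. Which representations lead to the profile of Theorem~\ref{thm:profile}?

There is also a down-up chain for the Jack deformation of the Plancherel measure. Our proof does not extend to it, because Giambelli's formula is not available. What should replace \eqref{eq:CB} in that case?

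\end{document}
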